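\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conj}{Reachability conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cw}{\mathcal C_w}
\newcommand{\tCw}{\widetilde{\mathcal C}_w}
\newcommand{\La}{\Lambda}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tB}{\widetilde B}
\newcommand{\de}{\mathfrak d}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\rank}{\operatorname{rank}}
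\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\Jfr}{J_{\mathrm{fr}}}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sD}{\mathscr D}
\newcommand{\bg}{\mathbf g}
\newcommand{\bc}{\mathbf c}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\trop}{\mathrm{trop}}

\title[Real simple modules and reddening sequences]
{Real simple modules of quiver Hecke algebras and reddening sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conjecture that every real simple module in the category $\Cw$
over a symmetric quiver Hecke algebra is a cluster monomial.
For every symmetric Kac--Moody type and every $w$, we prove that a maximal
strongly commuting family of real prime modules is a cluster if and only if its
quiver, with any one frozen vertex unfrozen, has a reddening sequence.
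Hence reachability depends only on the ice quiver, and the conjecture is
equivalent to the existence of reddening sequences for all such families.
When the exchange matrix is singular, we prove that every non-frozen real prime
module is joined to a cluster variable by a chain of strongly commuting
non-frozen real prime modules. This reduces the conjecture to nonsingular
exchange matrices. The conjecture itself is not proved.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a monoidal categorification of a cluster algebra (\cite{HL10}), the cluster
monomials are classes of \emph{real} simple objects, that is, of simple objects
whose square is simple. A basic example is the category $\Cw$ of modules over a
symmetric quiver Hecke algebra attached to a Weyl group element $w$
(\cite{KKKO18}). A central open problem asks for the converse.

\begin{conj}
Every real simple module in $\Cw$ is a cluster monomial.
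\end{conj}

The question goes back to Hernandez--Leclerc (\cite{HL10}). Its counterpart for
rigid modules over preprojective algebras appears in \cite{BIRS09,GLS11}, and
the analogue for hereditary algebras is a theorem (see \cite{Hu11}).

Kashiwara--Kim (\cite{KK19}) used the Laurent phenomenon to show that a simple
module is a cluster monomial as soon as it strongly commutes with all, or all
but one, of the variables of a cluster. In particular, a cluster is a
\emph{maximal real set}: a maximal strongly commuting family of real prime
modules. Building on \cite{KK19,KKOP24}, Sakamoto (\cite{Sa26}) recently showed
that every maximal real set has an exchange matrix and can be mutated
indefinitely. He also proved the conjecture when the cluster algebra is of
acyclic type. Thus the conjecture says that the maximal real sets form a single
mutation class. This is not a formal property of exchange relations: the cluster
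variety of the once-punctured torus has two inequivalent cluster structures
(\cite{Zh20}). The quiver in that example has no reddening sequence.

\medskip

The purpose of this paper is to show that, in $\Cw$, the lack of a reddening
sequence is the only possible obstruction. Our main result
(Theorem~\ref{th:main}) holds for every symmetric generalized Cartan matrix and
every $w$:
\begin{quote}
\emph{A maximal real set is a cluster if and only if, for each frozen vertex
$j$, the full subquiver of its ice quiver on $j$ and the exchangeable vertices
has a reddening sequence.}
\end{quote}
So whether a maximal real set is reachable can be read from its ice quiver,
without knowing the modules. It follows that the reachability conjecture is
equivalent to the statement that the quiver of every maximal real set has a
reddening sequence (Corollary~\ref{cor:equiv}). It also follows that every
isomorphism $K(\Cw)\simeq K(\mathcal C_{w'})$ which respects simple modules
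sends clusters to clusters, even if the Cartan matrices differ
(Corollary~\ref{cor:iso}).

The proof recovers the initial cluster one variable at a time, reading a reduced
word backwards. At each step, a variable which has already been recovered is
adjacent to exactly one missing variable. A reddening sequence produces the
exchange partner of the recovered variable. The enough $g$-pairs property of
Cao--Li (\cite{CL20}) then extracts the missing variable from this partner.

\medskip

In the second half of the paper we assume nothing about reddening sequences of
maximal real sets. Let $X$ be a non-frozen real prime module. Suppose that the
exchange matrix of $\Cw$ is singular, or that the weight of $X$ is outside the
cone spanned by the frozen weights. We prove that $X$ is joined to a cluster
variable by a chain of non-frozen real prime modules in which neighbours
strongly commute (Corollary~\ref{cor:outer}, Theorem~\ref{th:singular}).
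As a consequence, the conjecture needs to be checked only after freezing
variables so that the remaining exchange matrix is nonsingular
(Theorem~\ref{th:reduction}).

The tool here is convexity. For any real module $Y$, we show that
$\La(\,\cdot\,,Y)$ is computed by the tropicalization of $[Y]$
(Theorem~\ref{th:trop}). For cluster monomials such a formula is due to Cao
(\cite{Cao}), and an inequality in general is in \cite{Sa26}. We then obtain
real modules as solutions of linear programs, and connect them by varying the
objective. Two earlier ideas lie behind this: Knutson--Tao (\cite{KT99}) select
rigid points by linear optimization, and Liu--Xu (\cite{LX24}) connect special
valuations through a family of minimizers.

We do not prove the reachability conjecture. We neither construct the required
reddening sequences in general, nor treat the nonsingular case.

\medskip

This paper is organized as follows.
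Section~\ref{sec:pre} collects facts on R-matrices, maximal real sets and
reddening sequences. Section~\ref{sec:main} contains the main theorem and its
consequences. Section~\ref{sec:trop} is devoted to the tropical formula, and
Section~\ref{sec:conv} to its applications to strong commutativity.

\section{Preliminaries}\label{sec:pre}

We consider symmetric quiver Hecke algebras over a field of characteristic $0$,
and follow the conventions of \cite{KK19}. Modules are finite-dimensional and
graded. Isomorphisms and exact sequences are understood up to grading shifts.
Except in Corollary~\ref{cor:iso}, classes are taken in the commutative domain
$K(\Cw)|_{q=1}$.

\subsection{R-matrices and real simple modules}

For simple modules $M,N$, let $\La(M,N)$ be the degree of the R-matrix
$M\circ N\to N\circ M$. Put
\[
\tL(M,N)=\frac{\La(M,N)+(\wt M,\wt N)}2,\qquad
\de(M,N)=\frac{\La(M,N)+\La(N,M)}2 .
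\]
Both are non-negative integers. We say that $M$ and $N$ \emph{commute} if they
strongly commute, i.e., if $M\circ N$ is simple. A simple module other than the
unit is \emph{prime} if it is not a product of two non-unit modules.

\begin{prop}[{\cite[\S3]{KKKO15}, \cite[\S3.2]{KKKO18}}]\label{prop:R}
Let $L,M,N$ be simple modules.
\begin{enumerate}[\rm(i)]
\item Let $M$ be real. Then $M\circ N$ and $N\circ M$ have simple heads
$M\hc N$ and $N\hc M$, each of which determines $N$. The socle of $M\circ N$ is
$N\hc M$. The spaces $\HOM(M\circ N,N\circ M)$ and $\HOM(N\circ M,M\circ N)$ are
spanned by the R-matrices. The modules $M,N$ commute if and only if
$\de(M,N)=0$.
\item If $S$ is a composition factor of $M\circ N$, then
\[
\La(S,L)\le\La(M,L)+\La(N,L),\qquad \La(L,S)\le\La(L,M)+\La(L,N).
\]
Both are equalities if $M\circ N$ is simple.
\item If $L$ and $M$ are real and commute, then
\begin{align*}
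\La(N\hc M,L)&=\La(N,L)+\La(M,L),\\
\La(L,M\hc N)&=\La(L,M)+\La(L,N).
\end{align*}
\end{enumerate}
Statements {\rm(ii)} and {\rm(iii)} also hold for $\tL$.
\end{prop}

Hence a real module commutes with a simple product if and only if it commutes
with each factor. The real simple modules are exactly the products of mutually
commuting real prime modules.

\subsection{The category $\Cw$ and its initial cluster}\label{subsec:init}

Fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$ and put $J=\{1,\dots,l\}$.
For $k\in J$, let $k_+$ and $k_-$ be the next and the previous position of the
letter $i_k$. If there is no such position, set $k_+=l+1$ or $k_-=0$,
respectively. Let $\Jex=\{k\mid k_+\le l\}$ and $\Jfr=J\setminus\Jex$. We write
$\be_k$ for the standard basis of $\Z^J$, and set $\be_0=0$.

With $w_{\le k}=s_{i_1}\cdots s_{i_k}$, consider the determinantial modules
\[
S_k=M(w_{\le k}\varpi_{i_k},w_{\le k-1}\varpi_{i_k}),\qquad
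M_k=M(w_{\le k}\varpi_{i_k},\varpi_{i_k}).
\]
The family $\sM=\{M_k\}_{k\in J}$ is the \emph{initial cluster}. A
\emph{cluster} is a family obtained from $\sM$ by mutations. The exchange matrix
of $\sM$ (\cite[Definition 11.1.1]{KKKO18}) satisfies
\begin{equation}\label{eq:GLS}
\begin{gathered}
b_{st}=\pm1\ \text{ if } s\in\{t_-,t_+\};\quad\text{otherwise } b_{st}=0
\text{ unless}\\
s<t<s_+<t_+\quad\text{or}\quad t<s<t_+<s_+ .
\end{gathered}
\end{equation}
The \emph{frozen} modules $M_k$ $(k\in\Jfr)$ commute with every simple
$S\in\Cw$, and by \cite[\S3.3]{KK19} we have
\begin{equation}\label{eq:frozen}
\tL(S,M_k)=(w\varpi_{i_k},\wt S)\qquad(k\in\Jfr).
\end{equation}

Let $\Irr(\Cw)$ be the set of simple modules up to shift. Each
$S\in\Irr(\Cw)$ is the head of $S_l^{\circ p_l}\circ\cdots\circ S_1^{\circ p_1}$
for a unique $\bp(S)=(p_k)_k$, and $\bp\colon\Irr(\Cw)\to\Z_{\ge0}^J$ is
bijective. Write $M(\ba)$ for the monomial in $\sM$ with exponent $\ba$. There
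are $\ba,\bb$ with $S\hc M(\ba)\simeq M(\bb)$, and the vector
$\bg^R(S)=\bb-\ba$ equals $(p_k-p_{k_+})_k$, where $p_{l+1}=0$
(\cite[Proposition 3.14]{KK19}). Put
\[
\bc(S)=\bigl(\tL(S,M_k)\bigr)_{k\in J},\qquad
L_\sM=\bigl(\tL(M_j,M_k)\bigr)_{j,k\in J}.
\]

\begin{lemma}\label{lem:unimod}
We have $\bc(S)=\bg^R(S)L_\sM$, and $L_\sM$ is invertible over $\Z$. In
particular, $\bc(S)$ is an invertible linear function of $\bp(S)$.
\end{lemma}

\begin{proof}
The formula follows from Proposition~\ref{prop:R}\,(iii). Since
$\bg^R(S_j)=\be_j-\be_{j_-}$, it suffices to show that $(\tL(S_j,M_k))_{j,k}$ is
unitriangular. For $j>k$ we have $\tL(S_j,M_k)=0$, as shown in the proofs of
\cite[Corollary 2.9, Proposition 2.11]{KK19}. Applying \eqref{eq:frozen} to
$w_{\le k}$, we get
$\tL(S_k,M_k)=-(w_{\le k}\varpi_{i_k},w_{\le k-1}\alpha_{i_k})=1$.
\end{proof}

\subsection{Maximal real sets}

A \emph{real set} is a set of mutually commuting, pairwise non-isomorphic real
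prime modules in $\Cw$. Every real set is contained in a maximal one, and a
maximal real set contains the frozen modules. Clusters are maximal real sets by
\cite[Theorem 2.4]{KK19} and \cite{GLS13}.

\begin{theorem}[\cite{Sa26}]\label{th:Sak}
Let $\sN$ be a maximal real set in $\Cw$.
\begin{enumerate}[\rm(i)]
\item $\sN$ has $l$ elements. We write $\sN=\{N_j\}_{j\in J}$ with $N_j=M_j$ for
$j\in\Jfr$.
\item $\sN$ is a Laurent family. That is, its monomials $N(\ba)$ are pairwise
non-isomorphic, and for each $X\in\Cw$ there is an $\ba$ such that all
composition factors of $X\circ N(\ba)$ are monomials in $\sN$.
\item There is a $J\times\Jex$-matrix $\tB_\sN=(b_{jk})$, with skew-symmetric
principal part, which makes $\sN$ a completely $\La$-admissible monoidal seed.
Thus for $k\in\Jex$ there are a real prime module $N_k'$ with
$\de(N_k,N_k')=1$ and an exact sequence
\begin{equation}\label{eq:exch}
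0\to U\to N_k\circ N_k'\to V\to0,
\end{equation}
where $U=N\bigl((\max(b_{jk},0))_j\bigr)$ and
$V=N\bigl((\max(-b_{jk},0))_j\bigr)$. Replacing $N_k$ by $N'_k$ gives a maximal
real set $\mu_k(\sN)$ with matrix $\mu_k(\tB_\sN)$.
\end{enumerate}
\end{theorem}

In \eqref{eq:exch} we have $U\simeq N_k'\hc N_k$ and $V\simeq N_k\hc N_k'$. Put
\[
\bc_\sN(S)=\bigl(\tL(S,N_j)\bigr)_{j\in J},\qquad
L_\sN=\bigl(\tL(N_i,N_j)\bigr)_{i,j\in J}.
\]
We have $\wt U=\wt V$, and Proposition~\ref{prop:R}\,(iii) gives
$\La(N_j,V)-\La(N_j,U)=2\de(N_j,N_k')=2\delta_{jk}$. So the $k$-th column $b_k$
of $\tB_\sN$ satisfies
\begin{equation}\label{eq:compat}
{}^tb_k\,L_\sN=\be_k,\qquad L_\sN\,b_k=-\be_k .
\end{equation}

For a simple $S\in\Cw$, choose exponents with $S\hc N(\ba)\simeq N(\bb)$ and
$N(\ba')\hc S\simeq N(\bb')$, and put
\[
\bg^R_\sN(S)=\bb-\ba,\qquad \bg^L_\sN(S)=\bb'-\ba'.
\]
The next lemma is proved for clusters in \cite[\S3.4]{KK19}; see also
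\cite{KKOP24}.

\begin{lemma}\label{lem:g}
Let $\sN$ be a maximal real set.
\begin{enumerate}[\rm(i)]
\item The matrix $L_\sN$ is nonsingular. The maps $\bg^R_\sN$, $\bg^L_\sN$ and
$\bc_\sN$ are well defined and injective on $\Irr(\Cw)$, and are additive on
simple products.
\item $\bg^R_\sN(S\hc N(\ba))=\bg^R_\sN(S)+\ba$ and
$\bg^L_\sN(N(\ba)\hc S)=\bg^L_\sN(S)+\ba$.
\item The Laurent expansion of $[S]$ in $\sN$ has non-negative coefficients, and
both $\bg^R_\sN(S)$ and $\bg^L_\sN(S)$ occur as exponents. For every exponent
$\mathbf u$, the vectors $\bg^R_\sN(S)-\mathbf u$ and $\mathbf u-\bg^L_\sN(S)$
lie in $\tB_\sN\Z_{\ge0}^{\Jex}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any choice of exponents, Proposition~\ref{prop:R}\,(iii) gives
\begin{equation}\label{eq:cg}
\bc_\sN(S)=\bg^R_\sN(S)\,L_\sN,\qquad
\bigl(\tL(N_j,S)\bigr)_j=L_\sN\,\bg^L_\sN(S).
\end{equation}
Suppose that $\ba L_\sN=\ba'L_\sN$ with $\ba,\ba'\in\Z^J_{\ge0}$. The second
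formula shows that $\tL(N(\ba),S)=\tL(N(\ba'),S)$ for every $S$. Hence
$\bc(N(\ba))=\bc(N(\ba'))$, and $\ba=\ba'$ by Lemma~\ref{lem:unimod}. So $L_\sN$
is nonsingular.

Now \eqref{eq:cg} and Proposition~\ref{prop:R} give well-definedness, additivity
and (ii). If $\bg^R_\sN(S)=\bg^R_\sN(S')$, then
$S\hc N(\ba)\simeq S'\hc N(\ba)$ for large $\ba$, and so $S\simeq S'$. The same
argument applies to $\bg^L_\sN$.

The first sentence of (iii) follows from Theorem~\ref{th:Sak}\,(ii). By
Proposition~\ref{prop:R}\,(ii), the vector $(\bg^R_\sN(S)-\mathbf u)L_\sN$ is
non-negative. Its frozen entries vanish by \eqref{eq:frozen}. Hence the claim on
$\bg^R_\sN$ follows from \eqref{eq:compat}. The claim on $\bg^L_\sN$ is proved in
the same way.
\end{proof}

\subsection{Reddening sequences and $g$-vectors}

A skew-symmetric matrix $B$ has a \emph{reddening sequence} if some sequence of
mutations makes all $c$-vectors negative. Equivalently, some cluster has the
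negatives of the standard basis vectors as its $g$-vectors. This property is
invariant under $B\mapsto-B$ (see \cite{BDP14,NZ12}). For a set $I$ of indices,
let $B_I$ be the principal submatrix on $I$, and let $\pi_I$ be the projection
onto the coordinates in $I$.

\begin{theorem}\label{th:known}
\hfill
\begin{enumerate}[\rm(i)]
\item {\rm(\cite{Mu16})} If $B$ has a reddening sequence, then so do its
mutations and its principal submatrices.
\item {\rm(\cite{GLS11}, see \cite[\S3.6]{KK19})} The principal part of the
exchange matrix of a cluster of $\Cw$ has a reddening sequence.
\item {\rm(\cite{CL20})} Fix an initial seed of a cluster algebra and a set $I$
of exchangeable indices. For every cluster monomial $y$, there is a monomial
$z$ in a cluster obtained from the initial one by mutations in $I$, such that
the $g$-vectors of $y$ and $z$ have the same image under $\pi_I$.
\end{enumerate}
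\end{theorem}

Let $\sN$ be a maximal real set and $I\subset\Jex$. An \emph{$I$-monomial} of
$\sN$ is a monomial in a maximal real set obtained from $\sN$ by mutations in
$I$.

\begin{lemma}\label{lem:Imon}
Let $*\in\{R,L\}$ and $\sigma=\{N_j\}_{j\notin I}$.
\begin{enumerate}[\rm(i)]
\item If $(\tB_\sN)_I$ has a reddening sequence and $k\in I$, then there is an
$I$-monomial $Y$ with $\pi_I\bg^*_\sN(Y)=-\be_k$.
\item If $Y$ is a $\Jex$-monomial, then there is an $I$-monomial $Z$ with
$\pi_I\bg^*_\sN(Z)=\pi_I\bg^*_\sN(Y)$.
\item Let $S,S'$ be simple modules which commute with $\sigma$ and satisfy
$\pi_I\bg^*_\sN(S)=\pi_I\bg^*_\sN(S')$. Then $S\circ P\simeq S'\circ P'$ for
some monomials $P,P'$ in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The seeds $([\sN],\tB_\sN)$ and $([\sN],-\tB_\sN)$ have the same cluster
monomials. Compare Lemma~\ref{lem:g}\,(iii) with the separation formula
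\cite[Corollary 6.3]{FZ07}, recalling that $F$-polynomials have constant term
$1$ (\cite{DWZ10}). For an $I$-monomial $Y$, we find that $\pi_I\bg^L_\sN(Y)$ is
its $g$-vector for $(\tB_\sN)_I$, and that $\pi_I\bg^R_\sN(Y)$ is its $g$-vector
for $-(\tB_\sN)_I$. This gives (i), and (ii) follows from
Theorem~\ref{th:known}\,(iii).

For (iii), choose $P,P'$ so that the simple modules $S\circ P$ and $S'\circ P'$
have the same $\bg^*_\sN$, and apply Lemma~\ref{lem:g}\,(i).
\end{proof}

\section{Reachability and reddening sequences}\label{sec:main}

\subsection{Unfreezing a vertex}

Let $\sN$ be a maximal real set in $\Cw$ and $j\in\Jfr$. We denote by
$B^{(j)}_\sN$ the skew-symmetric matrix on $\Jex\cup\{j\}$ whose columns in
$\Jex$ are restricted from $\tB_\sN$.

We realize this matrix in a larger category. Put $i=i_j$, and add to the Dynkin
diagram a node $\infty$ joined to $i$ by a single edge. Set
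\[
w^+=w\,s_\infty s_i .
\]
The roots $w\alpha_\infty$ and $ws_\infty\alpha_i=w(\alpha_i+\alpha_\infty)$
contain $\alpha_\infty$ with coefficient $1$, so they are positive. Hence
appending $(\infty,i)$ to our reduced word gives a reduced word for $w^+$. We
have $\Cw\subset\mathcal C_{w^+}$. The initial cluster of $\mathcal C_{w^+}$ is
$\sM\cup\{M_{l+1},M_{l+2}\}$, and its set of exchangeable indices is
$\Jex\cup\{j\}$.

\begin{lemma}\label{lem:ext}
The set $\sN^+=\sN\cup\{M_{l+1},M_{l+2}\}$ is a maximal real set in
$\mathcal C_{w^+}$. The principal part of its exchange matrix is $B^{(j)}_\sN$,
and $\mu_k(\sN^+)=\mu_k(\sN)^+$ for $k\in\Jex$.
\end{lemma}

\begin{proof}
The two new modules are frozen in $\mathcal C_{w^+}$, and their weights involve
$\alpha_\infty$. So $\sN^+$ is a real set with $l+2$ elements, and it is maximal
by Theorem~\ref{th:Sak}\,(i).

Let $k\in\Jex$, and extend the column $b_k$ of $\tB_\sN$ by two zeros. It still
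satisfies the first equation of \eqref{eq:compat}, by \eqref{eq:frozen} and
$\wt U=\wt V$. Since $L_{\sN^+}$ is nonsingular, it is the $k$-th column of
$\tB_{\sN^+}$. Thus the exchange relation $[N_k][N_k']=[U]+[V]$ is the same in
both categories, and so is $N_k'$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th:main}
For a maximal real set $\sN$ in $\Cw$, the following conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $\sN$ is a cluster;
\item $B^{(j)}_\sN$ has a reddening sequence for every $j\in\Jfr$.
\end{enumerate}
\end{theorem}

The following proposition is the inductive step. For $0\le m\le l$, put
\[
I_m=\{k\in J\mid k_+\le m\},\qquad \sigma_m=\{M_k\}_{k\notin I_m}.
\]
Then $\sigma_l$ is the set of frozen modules and $\sigma_0=\sM$. For $m\ge1$, we
have $m\notin I_m$ and $I_{m-1}=I_m\setminus\{m_-\}$.

\begin{prop}\label{prop:step}
Let $m\in\Jex$ with $m_->0$. Put $I=I_m$ and $I'=I\cup\{m\}$. Let $\sN$ be a
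maximal real set with $N_k=M_k$ for all $k\notin I$, and assume that
$(\tB_\sN)_{I'}$ has a reddening sequence. Then some maximal real set obtained
from $\sN$ by mutations in $I$ contains $M_{m_-}$.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_m$ and $\tau=\sigma\setminus\{M_m\}$. Consider the mutation
of the \emph{initial} cluster at $m$:
\[
0\to U\to M_m\circ M_m'\to V\to0 .
\]
Every $k\in I$ satisfies $k<k_+\le m$. So by \eqref{eq:GLS}, the only $k\in I$
with $b_{km}\ne0$ in the initial matrix is $k=m_-$, and that entry is $\pm1$.
Hence one of $U,V$ is a monomial in $\tau$, and the other is the product of
$M_{m_-}$ and a monomial in $\tau$.

We now compute with respect to $\sN$. We have $N_m=M_m$,
$U\simeq M'_m\hc M_m$ and $V\simeq M_m\hc M_m'$. Therefore
Lemma~\ref{lem:g}\,(ii) gives
\[
\bg^R_\sN(M_m')=\bg^R_\sN(U)-\be_m,\qquad
\bg^L_\sN(M_m')=\bg^L_\sN(V)-\be_m .
\]
Since $\tau\subset\sN$, we can write $\{R,L\}=\{*,\dagger\}$ so that
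\begin{equation}\label{eq:two}
\pi_{I'}\,\bg^*_\sN(M_m')=-\be_m,\qquad
\pi_I\,\bg^\dagger_\sN(M_m')=\pi_I\,\bg^\dagger_\sN(M_{m_-}).
\end{equation}

By the assumption and Lemma~\ref{lem:Imon}\,(i), there is an $I'$-monomial $Y$
of $\sN$ with $\pi_{I'}\bg^*_\sN(Y)=-\be_m$. Both $Y$ and $M_m'$ commute with
$\tau$. By Lemma~\ref{lem:Imon}\,(iii), they become isomorphic after
multiplication by monomials in $\tau$. Thus the second equation of
\eqref{eq:two} yields
\[
\pi_I\,\bg^\dagger_\sN(Y)=\pi_I\,\bg^\dagger_\sN(M_{m_-}).
\]

By Lemma~\ref{lem:Imon}\,(ii), there are a maximal real set $\sN'$, obtained
from $\sN$ by mutations in $I$, and a monomial $Z$ in $\sN'$ such that
$\pi_I\bg^\dagger_\sN(Z)=\pi_I\bg^\dagger_\sN(M_{m_-})$. Both $Z$ and $M_{m_-}$
commute with $\sigma$. Hence $M_{m_-}\circ P\simeq Z\circ P'$ for some monomials
$P,P'$ in $\sigma$.

The right-hand side is a monomial in $\sN'$. So its factor $M_{m_-}$ commutes
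with every member of $\sN'$. Since $M_{m_-}$ is real and prime, and $\sN'$ is
maximal, we conclude that $M_{m_-}\in\sN'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (a). By Lemma~\ref{lem:ext}, $\sN^+$ is a cluster of $\mathcal C_{w^+}$.
So (b) follows from Theorem~\ref{th:known}\,(ii).

Assume (b). By Theorem~\ref{th:known}\,(i), every member of the mutation class
of $\sN$ satisfies (b). We show, by descending induction on $m$, that some
member of this class contains $\sigma_m$. This is clear for $m=l$, and for $m=0$
it is (a).

Let $m\ge1$, and let $\sN'$ be a member containing $\sigma_m$. Label it so that
$N'_k=M_k$ for $k\notin I_m$. If $m_-=0$, then $\sigma_{m-1}=\sigma_m$. So assume
that $m_->0$.

If $m\in\Jex$, then $(\tB_{\sN'})_{I_m\cup\{m\}}$ is a principal submatrix of
$B^{(j)}_{\sN'}$ for any $j\in\Jfr$, so it has a reddening sequence.
Proposition~\ref{prop:step} gives a member containing
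$\sigma_m\cup\{M_{m_-}\}=\sigma_{m-1}$.

If $m\in\Jfr$, pass to $\mathcal C_{w^+}$ with $j=m$. There $m$ is exchangeable,
and the set $I_m$ is unchanged. The principal part of the matrix of $\sN'^+$ is
$B^{(m)}_{\sN'}$, so Proposition~\ref{prop:step} applies to $\sN'^+$. It uses
only mutations in $I_m\subset\Jex$. By Lemma~\ref{lem:ext}, the same mutations
take $\sN'$ to a maximal real set containing $\sigma_{m-1}$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:equiv}
The following statements, each quantified over all symmetric generalized Cartan
matrices and all $w$, are equivalent:
\begin{enumerate}[\rm(a)]
\item every real simple module in $\Cw$ is a cluster monomial;
\item for every maximal real set in $\Cw$, the principal part of the exchange
matrix has a reddening sequence.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a), and let $\sN$ be a maximal real set. The product of its members is a
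monomial in some cluster. Hence every member commutes with that cluster, and so
belongs to it. Thus $\sN$ is a cluster, and Theorem~\ref{th:known}\,(ii)
applies.

Assume (b). Applying it to the sets $\sN^+$, we see from Theorem~\ref{th:main}
that every maximal real set is a cluster. Finally, every real simple module is a
monomial in some maximal real set.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $w$ and $w'$ be Weyl group elements for two symmetric generalized Cartan
matrices. Let $\phi\colon K(\Cw)\to K(\mathcal C_{w'})$ be a
$\Z[q^{\pm1}]$-algebra isomorphism which restricts to a bijection between the
classes of simple modules. Then $\phi$ sends clusters to clusters.
\end{corollary}

\begin{proof}
The map $\phi$ preserves reality, primality and commutativity, and hence maximal
real sets. It preserves the frozen modules, because they are the real prime
modules which commute with all simple modules. For commuting modules we have
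$[M][N]=q^{-\La(M,N)}[N][M]$. So $\phi$ preserves $\La$ on commuting pairs.

Let $\sN$ be a cluster, and consider \eqref{eq:exch}. The modules $\phi(U)$ and
$\phi(V)$ are composition factors of one product, so they have the same weight.
Therefore the columns of $\tB_\sN$ satisfy \eqref{eq:compat} for $\phi(\sN)$.
Thus $\tB_{\phi(\sN)}=\tB_\sN$, and Theorem~\ref{th:main} applies.
\end{proof}

\section{$\La$-invariants and tropicalization}\label{sec:trop}

\subsection{Localization and duals}

Let $\tCw$ be the localization of $\Cw$ at the frozen modules
(\cite{KKOP21}, \cite[\S3.1]{KK19}). Its simple objects have the form
$S\circ P^{-1}$, where $S\in\Irr(\Cw)$ and $P$ is a frozen monomial. Each simple
object $S$ has a simple right dual $\sD S$ and a simple left dual $\sD^{-1}S$.

We extend $\La$ and $\tL$ additively in the factors $P^{-1}$. Then
Proposition~\ref{prop:R}\,(ii) and the injectivity of $\bc_\sN$ remain valid. By
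\cite[Corollary 3.17]{KK19} and Lemma~\ref{lem:unimod},
\begin{equation}\label{eq:bij}
\bc\colon\Irr(\tCw)\to\Z^J\quad\text{is bijective.}
\end{equation}
We also need the following standard consequence of duality.

\begin{lemma}\label{lem:dual}
Let $Y,S$ be simple objects of $\tCw$, with $Y$ real. Then $\sD Y$ is real, and
\[
\de(S,Y)=\tL(S,Y)+\tL(S,\sD Y).
\]
\end{lemma}

\begin{proof}
The object $\sD Y\circ\sD Y\simeq\sD(Y\circ Y)$ is simple. Every morphism of
$\tCw$ comes from $\Cw$ after convolution with a large frozen monomial. So by
Proposition~\ref{prop:R}\,(i), the space $\HOM(Y\circ S,S\circ Y)$ is
one-dimensional of degree $\La(Y,S)$. Likewise, $\HOM(S\circ\sD Y,\sD Y\circ S)$
is one-dimensional of degree $\La(S,\sD Y)$. Adjunction identifies these graded
spaces. Hence $\La(Y,S)=\La(S,\sD Y)$, and we conclude using
$\wt\sD Y=-\wt Y$.
\end{proof}

\subsection{The tropical formula}

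Let $\sN$ be a maximal real set, and let $f$ be a subtraction-free rational
function of the $[N_j]$. Replacing $(+,\times,/)$ by $(\max,+,-)$ gives a
function $f^\trop_\sN$ on $\R^J$. This operation is compatible with
subtraction-free substitutions. For a simple object $Y$, the function
$[Y]_\sN^\trop$ is the maximum of the linear forms given by the exponents in the
Laurent expansion of $[Y]$.

Applying Proposition~\ref{prop:R}\,(ii) to the composition factors of
$Y\circ N(\ba)$, we get
\begin{equation}\label{eq:ineq}
\tL(S,Y)\ \ge\ [Y]^\trop_\sN\bigl(\bc_\sN(S)\bigr)
\qquad\text{for all } S,Y\in\Irr(\tCw).
\end{equation}

\begin{lemma}[cf.\ \cite{Cao}]\label{lem:reach}
If $Y$ is a cluster monomial times the inverse of a frozen monomial, then
$\tL(S,Y)=[Y]^\trop_\sM(\bc(S))$ for every $S\in\Irr(\tCw)$.
\end{lemma}

\begin{proof}
It is enough to show that $\bc_\sN(S)$ changes by the tropicalized exchange
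relation when a cluster $\sN$ is mutated. In the notation of \eqref{eq:exch},
this means
\[
\tL(S,N_k)+\tL(S,N_k')=\max\bigl(\tL(S,U),\tL(S,V)\bigr).
\]
The inequality $\ge$ is Proposition~\ref{prop:R}\,(ii). We may assume that
$S\in\Cw$. The $k$-th entry of $\bg=\bg^R_\sN(S)$ changes sign under $\mu_k$
(\cite[Theorem 3.16]{KK19}). So, exchanging $\sN$ and $\mu_k(\sN)$ if necessary,
we may assume that $\bg_k\ge0$.

By \cite[Lemma 3.10]{KK19}, we have $S\hc N(\ba)\simeq N(\bg+\ba)$ for some
$\ba$ with $\ba_k=0$. Then $N(\ba)$ commutes with both $N_k$ and $N_k'$. Hence
Proposition~\ref{prop:R}\,(iii) gives
\begin{align*}
\tL(S,N_k)+\tL(S,N_k')&=\sum_j\bg_j\bigl(\tL(N_j,N_k)+\tL(N_j,N_k')\bigr)\\
&=\sum_j\bg_j\,\tL(N_j,V)=\tL(S,V).\qedhere
\end{align*}
\end{proof}

A counting argument removes the assumption that $Y$ is reachable.

\begin{theorem}\label{th:trop}
For every real $Y\in\Irr(\tCw)$ and every $S\in\Irr(\tCw)$, we have
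\[
\tL(S,Y)=[Y]^\trop_\sM\bigl(\bc(S)\bigr).
\]
\end{theorem}

\begin{proof}
Up to frozen factors, $Y$ is a monomial in a maximal real set $\sN$. The
families $[\sM]$ and $[\sN]$ are subtraction-free functions of each other. Hence
\[
\theta=\bigl([M_j]^\trop_\sN\bigr)_{j\in J}\colon\Z^J\to\Z^J
\]
is bijective, and $f^\trop_\sM\circ\theta=f^\trop_\sN$. By \eqref{eq:bij}, we can
define $T^\flat$ for each $T\in\Irr(\tCw)$ by
\[
\bc(T^\flat)=\theta\bigl(\bc_\sN(T)\bigr).
\]
The map $T\mapsto T^\flat$ is injective. We claim that $S^\flat=S$.

Let $\mathscr Z=\{M_j,\ \sD^{-1}M_j\mid j\in J\}$. By \cite[\S3.6]{KK19},
Lemma~\ref{lem:reach} applies to every $Z\in\mathscr Z$. Together with
\eqref{eq:ineq}, this gives
\begin{equation}\label{eq:flat}
\tL(T^\flat,Z)=[Z]^\trop_\sN\bigl(\bc_\sN(T)\bigr)\le\tL(T,Z)
\qquad(Z\in\mathscr Z).
\end{equation}
So $T\mapsto T^\flat$ preserves the set
\[
\Pi=\{T\in\Irr(\tCw)\mid \tL(T,Z)\le\tL(S,Z)\text{ for all }Z\in\mathscr Z\}.
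\]
The unit is a composition factor of $\sD^{-1}M_j\circ M_j$. Therefore
$\tL(T,M_j)\ge-\tL(T,\sD^{-1}M_j)$. Thus $\bc$ is bounded on $\Pi$, and $\Pi$ is
finite.

It follows that $S=T^\flat$ for some $T\in\Pi$. By \eqref{eq:flat} and the
definition of $\Pi$, we have $\bc(S)\le\bc(T)\le\bc(S)$ entrywise. Hence $T=S$,
which proves the claim. Finally,
\[
\tL(S,Y)=[Y]^\trop_\sN\bigl(\bc_\sN(S)\bigr)
=[Y]^\trop_\sM\bigl(\bc(S^\flat)\bigr)
=[Y]^\trop_\sM\bigl(\bc(S)\bigr).\qedhere
\]
\end{proof}

Combining this with Lemmas~\ref{lem:unimod} and \ref{lem:dual}, we obtain the
following.

\begin{corollary}\label{cor:convex}
For each real $Y\in\Irr(\Cw)$, there are functions $\lambda_Y,\lambda'_Y$ on
$\R^J$, each a maximum of finitely many integral linear forms, such that
\[
\tL(S,Y)=\lambda_Y(\bp(S)),\qquad \tL(S,\sD Y)=\lambda'_Y(\bp(S))
\]
for all $S\in\Irr(\Cw)$. Their sum $h_Y$ satisfies $h_Y(\bp(S))=\de(S,Y)$. In
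particular, $h_Y\ge0$ on $\R_{\ge0}^J$.
\end{corollary}

\section{Commutativity and convexity}\label{sec:conv}

Let $\sigma$ be a real set containing the frozen modules. Let $\Irr_\sigma$ be
the set of simple modules in $\Cw$ which commute with every member of $\sigma$.
A \emph{$\sigma$-degree} is a function on $\Irr_\sigma$ of the form
\[
\deg S=\sum_{Y\in\sigma}n_Y\,\tL(S,Y)\qquad(n_Y\in\Q).
\]
By \eqref{eq:frozen}, every rational linear form in $\wt S$ is a
$\sigma$-degree. A \emph{chain} is a finite sequence of real prime modules in
$\Irr_\sigma$ in which any two consecutive terms commute.

\begin{lemma}\label{lem:deg}
Let $\deg$ be a $\sigma$-degree.
\begin{enumerate}[\rm(i)]
\item If $S,S'\in\Irr_\sigma$, then every composition factor $T$ of $S\circ S'$
lies in $\Irr_\sigma$, and $\deg T=\deg S+\deg S'$.
\item $\bp(\Irr_\sigma)$ is the set of lattice points of a rational convex
polyhedral cone $\Sigma\subset\R^J_{\ge0}$, and $\deg$ extends to a linear
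function on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y\in\sigma$. Adding the two inequalities of
Proposition~\ref{prop:R}\,(ii), we get $\de(T,Y)\le0$. Hence $\de(T,Y)=0$, and
both inequalities are equalities.

(ii) Take $\Sigma=\{p\in\R_{\ge0}^J\mid h_Y(p)\le0\text{ for all }Y\in\sigma\}$.
For $Y\in\sigma$, the convex functions $\lambda_Y$ and $\lambda'_Y$ add up to
zero on $\Sigma$. So both are linear there.
\end{proof}

\begin{theorem}\label{th:half}
Let $\deg$ be a $\sigma$-degree. Any two real prime modules
$X,X'\in\Irr_\sigma$ of positive degree are joined by a chain whose terms all
have positive degree.
\end{theorem}

\begin{proof}
Choose maximal real sets $\sN\supset\sigma\cup\{X\}$ and
$\sN'\supset\sigma\cup\{X'\}$. On the rational polyhedron
$P=\{p\in\Sigma\mid\deg p=1\}$, consider the non-negative functions
\[
F_t=(1-t)\sum_{Y\in\sN}h_Y+t\sum_{Y\in\sN'}h_Y\qquad(0\le t\le1).
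\]
Subdivide $P$ into finitely many rational polyhedra on which $F_0$ and $F_1$ are
affine. These polyhedra contain no line. Let $G$ be the finite set of all their
vertices. For each $t$, the minimum $m(t)$ of $F_t$ on $P$ is attained at a
point of $G$.

Call $S\in\Irr_\sigma$ \emph{$t$-optimal} if $\deg S>0$ and
$F_t(\bp(S))=m(t)\deg S$. We have $F_0(\bp(X))=0=F_1(\bp(X'))$. So $X$ is
$0$-optimal and $X'$ is $1$-optimal. We claim that
\begin{equation}\label{eq:claim}
\text{if $S$ and $S'$ are both $t$-optimal, then $S\circ S'$ is simple.}
\end{equation}

Let $T$ be a composition factor of $S\circ S'$. Lemma~\ref{lem:deg} gives
\[
F_t(\bp(T))\ \ge\ m(t)\deg T\ =\ F_t(\bp(S))+F_t(\bp(S')).
\]
On the other hand, $\tL(T,Z)\le\tL(S,Z)+\tL(S',Z)$ for $Z=Y$ and $Z=\sD Y$, for
every $Y\in\sN\cup\sN'$. Hence equality holds whenever $h_Y$ has a positive
coefficient in $F_t$. Thus $\bc_\sN(T)$ does not depend on $T$ if $t<1$, and
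$\bc_{\sN'}(T)$ does not depend on $T$ if $t=1$.

By Lemma~\ref{lem:g}\,(i), we get $[S][S']=n[T]$ for some $n\ge1$. The Laurent
expansion of a simple module in $\sM$ has a unique maximal term, and its
coefficient is $1$ (\cite[Lemma 3.6]{KK19}). So $n=1$, and \eqref{eq:claim} is
proved. Taking $S=S'$, we see that optimal modules are real.

For $p\in G$, choose $T_p\in\Irr_\sigma$ such that $\bp(T_p)$ is a positive
multiple of $p$. The set $E_p$ of those $t$ for which $T_p$ is $t$-optimal is
closed, and the sets $E_p$ cover $[0,1]$. Since $[0,1]$ is connected, there are
$p_1,\dots,p_r\in G$ with
\[
0\in E_{p_1},\qquad E_{p_s}\cap E_{p_{s+1}}\ne\emptyset\quad(1\le s<r),\qquad
1\in E_{p_r}.
\]
By \eqref{eq:claim}, the modules $X,T_{p_1},\dots,T_{p_r},X'$ are real, and
consecutive ones commute. Replacing each $T_{p_s}$ by one of its prime factors of
positive degree, we obtain the required chain.
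\end{proof}

\begin{corollary}\label{cor:outer}
Let $X\in\Cw$ be a real prime module whose weight is outside the convex cone
spanned by the weights of the frozen modules. Then $X$ is joined to a cluster
variable by a chain which contains no frozen module.
\end{corollary}

\begin{proof}
Let $\sigma$ be the set of frozen modules. Choose a rational linear form in the
weight which is positive on $X$ and non-positive on $\sigma$. The cluster
variables generate the Grothendieck ring, so this form is positive on one of
them. Now apply Theorem~\ref{th:half}.
\end{proof}

\begin{theorem}\label{th:singular}
Let $\sN$ be a cluster, $I\subset\Jex$ and $\sigma=\{N_j\}_{j\notin I}$. Assume
that $B_I=(\tB_\sN)_I$ is singular. Then there is a $\sigma$-degree, vanishing
on $\sigma$, with the following properties.
\begin{enumerate}[\rm(i)]
\item Every real prime module in $\Irr_\sigma$ of nonzero degree is joined to a
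prime $I$-monomial of $\sN$ by a chain of modules of nonzero degree.
\item Every maximal real set containing $\sigma$ has a member of nonzero degree.
\end{enumerate}
In particular, every real prime module in $\Irr_\sigma\setminus\sigma$ is joined
to a cluster variable by a chain which avoids $\sigma$.
\end{theorem}

\begin{proof}
Take a nonzero $\kappa\in\Z^I$ with $B_I\kappa=0$, and extend it by zero to $J$.
Put
\[
\deg S=\langle\bg^R_\sN(S),\kappa\rangle=\bc_\sN(S)\,L_\sN^{-1}\kappa .
\]
For $k\in I$, the $k$-th entry of $L_\sN^{-1}\kappa$ is ${}^tb_k\,\kappa=0$, by
\eqref{eq:compat}. Hence $\deg$ is a $\sigma$-degree, and $\deg N_j=\kappa_j$ for
all $j$. Fix $k$ with $\kappa_k\ne0$.

(i) By Theorem~\ref{th:known} and Lemma~\ref{lem:Imon}\,(i), there is an
$I$-monomial of degree $-\kappa_k$. So there are prime $I$-monomials of both
signs. Apply Theorem~\ref{th:half} to $\deg$ or to $-\deg$.

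(ii) Let $\sN'\supset\sigma$ be a maximal real set. Choose $\ba$ such that the
composition factors of $N_k\circ N'(\ba)$ are monomials in $\sN'$. If all members
of $\sN'$ had degree zero, then Lemma~\ref{lem:deg}\,(i) would give $\kappa_k=0$.
\end{proof}

\begin{remark}
Theorem~\ref{th:singular} applies with $I=\Jex$ whenever $\sharp\Jex$ is odd. It
also applies when the weights of the frozen modules are linearly dependent.
Indeed, a nonzero linear form on the span of all weights, vanishing on the frozen
ones, gives a kernel vector. This covers the whole category of finite-dimensional
graded modules in types $A_n$ $(n\ge2)$, $D_{2n+1}$ and $E_6$, where $w_0\ne-1$.
\end{remark}

Let $\sN$ be a cluster and $I\subset\Jex$. We call the pair $(\sN,I)$
\emph{complete} if every real simple module commuting with
$\{N_j\}_{j\notin I}$ is an $I$-monomial of $\sN$. The reachability conjecture
for $\Cw$ says that $(\sM,\Jex)$ is complete. By \cite[Theorems 2.4 and
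4.10]{KK19}, the pairs with $\sharp I\le1$ are complete.

\begin{theorem}\label{th:reduction}
Let $r$ be the rank of the principal part of $\tB_\sM$. The reachability
conjecture holds for $\Cw$ if and only if $(\sN,I)$ is complete for every cluster
$\sN$ and every $I\subset\Jex$ such that $\sharp I=r$ and $(\tB_\sN)_I$ is
nonsingular.
\end{theorem}

\begin{proof}
Assume the conjecture. Let $S$ be a real simple module commuting with
$\{N_j\}_{j\notin I}$. It is a $\Jex$-monomial of $\sN$. By
Lemma~\ref{lem:Imon}\,(ii) and (iii), it is a factor of an $I$-monomial. Hence it
is an $I$-monomial, by \cite[Theorem 2.4]{KK19}.

Conversely, we show by induction on $\sharp I$ that $(\sN,I)$ is complete
whenever $\rank(\tB_\sN)_I=r$. The case $\sharp I=r$ is the hypothesis. Let
$\sharp I>r$, and take $\sigma$ and $\deg$ from Theorem~\ref{th:singular}.

Let $Y$ be a prime $I$-monomial of nonzero degree. Then $Y=N'_k$ for some
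$k\in I$ and some cluster $\sN'$ obtained from $\sN$ by mutations in $I$. The
matrix $(\tB_{\sN'})_I$ has rank $r$. By Lemma~\ref{lem:deg}\,(i), applied to the
exchange sequences, it annihilates the vector $(\deg N'_j)_{j\in I}$. The $k$-th
entry of this vector is nonzero, so $(\tB_{\sN'})_{I\setminus\{k\}}$ still has
rank $r$. By induction, every real module in $\Irr_\sigma$ which commutes with
$Y$ is an $I$-monomial of $\sN$.

Apply this successively along the chains of Theorem~\ref{th:singular}\,(i). We
find that every real prime module in $\Irr_\sigma$ of nonzero degree is an
$I$-monomial. Finally, any real $S\in\Irr_\sigma$ is a monomial in a maximal real
set containing $\sigma$. By Theorem~\ref{th:singular}\,(ii), it commutes with a
real prime module in $\Irr_\sigma$ of nonzero degree. Therefore $S$ is an
$I$-monomial.
\end{proof}

\begin{remark}
If $(\tB_\sN)_I$ is nonsingular, then every $\sigma$-degree which vanishes on
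$\sigma$ is zero. So the argument of this section gives no further reduction.
\end{remark}

\end{document}
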